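\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\aCB}{\mathcal{CB}^{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vnotimes}{\mathbin{\bar{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rep}{Rep}

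\title[Yetter--Drinfeld operator algebras]{Categorical duality for Yetter--Drinfeld operator algebras\\ Beyond the compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Tannaka--Krein type duality for Yetter--Drinfeld algebras over an arbitrary locally compact quantum group $G$, both for von Neumann algebras and for unital C$^*$-algebras.
Their duals are the centrally pointed cyclic bimodule categories over $\Rep(G)$ that satisfy descent along the regular representation, a faithfulness condition, and suitable continuity conditions.
For compact $G$ we recover the theorem of Hataishi and Yamashita, while for every noncompact $G$ the descent condition is indispensable.
\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's version of the Tannaka--Krein duality~\cite{Wor} recovers a compact quantum group $G$ from its finite dimensional unitary representations.
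The actions of $G$ can be read off from the same tensor category.
By the work of Pinzari--Roberts~\cite{PR}, De Commer--Yamashita~\cite{DY}, and Neshveyev~\cite{Nes}, a unital $G$-C$^*$-algebra amounts to a module category with a chosen generator.

A Yetter--Drinfeld algebra also carries a compatible action of the dual $\hat G$, so that the Drinfeld double acts on it.
Neshveyev and Yamashita~\cite{NY} matched the braided-commutative ones with tensor functors.
Hataishi and Yamashita~\cite[Theorem 4.2]{HY} then classified all unital Yetter--Drinfeld C$^*$-algebras over a compact quantum group by \emph{centrally pointed cyclic bimodule categories}.
Their theorem has been applied to boundary actions~\cite{HY2} and to factorization homology~\cite{Hat}.
Related dualities, for nonunital algebras and for algebra objects in unitary tensor categories, are developed in~\cite{AKK,JP,She}.
All of this takes place over rigid semisimple categories, where the algebra is assembled from spectral subspaces and the involution comes from duality morphisms.

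These tools are missing when $G$ is only locally compact, and the introduction of~\cite{HY} is pessimistic about a direct extension.
The closest results in that generality are due to De Ro~\cite{DR}.
He identifies the module functors between the categories of covariant representations of two $G$-von Neumann algebras with equivariant correspondences, and the Drinfeld center of $\Rep(G)$ with the representation category of the double.
His Eilenberg--Watts theorems start from given actions.
As far as we know, the categories that arise from actions of a general locally compact quantum group have not been characterized, with or without a Yetter--Drinfeld structure.

In this paper we give such a characterization, and thereby extend the theorem of Hataishi and Yamashita to \emph{every locally compact quantum group}.
Let $\Rep(G)$ be the category of all unitary representations, and $R$ the regular one.
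We show that Yetter--Drinfeld von Neumann algebras are equivalent to the normal centrally pointed cyclic $\Rep(G)$-bimodule W$^*$-categories with two properties: morphisms descend along the right action of $R$, and the left action of $R$ is faithful.
For unital C$^*$-algebras the same holds with normality replaced by three continuity conditions.
When $G$ is regular, the C$^*$-algebraic statement concerns exactly the usual continuous actions.
For nonregular $G$ it concerns a larger class of actions, among which the continuous ones form a full subcategory.

\medskip
The paper is organized as follows.
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:cat} introduces the categorical side of the duality.

The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:duality}.
The idea is to replace spectral subspaces by Fell's absorption principle.
Each vector $\xi\in H_U$ defines an intertwiner $\theta_\xi\colon R\to U\otimes R$.
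Hence a morphism $T\colon m\lhd U\to m\lhd V$ in an abstract module category has \emph{coefficients}
\[
 c_{\eta,\xi}(T)=(\id_m\lhd\theta_\eta^*)(T\lhd\id_R)(\id_m\lhd\theta_\xi),
\]
which are endomorphisms of $m\lhd R$.
The algebra they generate is the one we want.
This is modeled on the Landstad--Vaes method of locating an algebra inside its crossed product~\cite{V2,RW}.
The left action of $R$ then supplies the action of $\hat G$.

In Section~\ref{sec:cons} we show that the compact case is precisely~\cite[Theorem 4.2]{HY}, and that the literal extension of that theorem fails for every noncompact $G$.
We also extend the duality of~\cite{NY} to locally compact quantum groups, and treat nonunital algebras and monoidal invariance.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categories and Hilbert modules}

We treat two settings in parallel.
In the \emph{C$^*$-setting}, an algebra is a unital C$^*$-algebra, a homomorphism is a unital $*$-homomorphism, and subalgebras are unital and norm closed.
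In the \emph{W$^*$-setting}, algebras are von Neumann algebras, homomorphisms are moreover normal, and subalgebras are $\sigma$-weakly closed.
The word ``generated'' is understood accordingly.
Categories are C$^*$- or W$^*$-categories~\cite{GLR}, and in the latter case all functors are normal.
Tensor and module structures are unitary and are written as if strict.
We work in a fixed universe.
A statement that does not specify the setting holds in both.

For an algebra $B$ and Hilbert spaces $H,H'$, let $\cL_B(H,H')$ be the space of adjointable operators $H\otimes B\to H'\otimes B$ in the C$^*$-setting, and $\cB(H,H')\vnotimes B$ in the W$^*$-setting.
Put $\cL_B(H)=\cL_B(H,H)$.
An element $T$ is determined by its \emph{slices} $(\omega\otimes\id)(T)\in B$, where $\omega\in\cB(H,H')_*$.
It is enough to use the functionals $\omega_{\eta,\xi}(x)=\eta^*x\xi$, which span a norm dense subspace.
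For a subalgebra $B_1\subset B$ we have
\begin{equation}\label{eq:slice}
 T\in\cL_{B_1}(H,H')\iff\text{all slices of $T$ belong to $B_1$}.
\end{equation}
In the C$^*$-setting this follows by expanding $T(\xi\otimes1)$ and $T^*(\eta\otimes1)$ in orthonormal bases.
In that setting, the \emph{strict topology} will mean the one defined by the seminorms $\norm{T(\xi\otimes1)}$ and $\norm{T^*(\eta\otimes1)}$.
It is the usual strict topology on bounded sets, and the unit balls are complete.

A homomorphism $\pi\colon B\to\cL_{B'}(H_0)$ extends to a $*$-functor $\id\otimes\pi$, which is strictly continuous on bounded sets, or normal, and is injective if $\pi$ is.
We write
\[
 \pi^\natural\colon\cL_B(H,H')\to\cL_{B'}(H_0\otimes H,H_0\otimes H')
\]
for $\id\otimes\pi$ followed by the flip of the first two legs.
Thus $(\id\otimes\omega\otimes\id)\pi^\natural(T)=\pi((\omega\otimes\id)(T))$.

\subsection{Quantum groups}

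Let $G$ be a locally compact quantum group~\cite{KV1,KV2}, with reduced algebras $C_0(G)\subset L^\infty(G)$ acting on $L^2=L^2(G)$.
A \emph{representation} is a unitary $U\in M(\cK(H_U)\otimes C_0(G))$ such that $(\id\otimes\Delta)(U)=U_{12}U_{13}$.
Representations of arbitrary dimension form a W$^*$-tensor category $\cC=\Rep(G)$, with $U\otimes V=U_{13}V_{23}$ and unit $1$.
A Hilbert space is regarded as a trivial representation.

Let $R$ be the right regular representation, so that $\Delta(x)=R(x\otimes1)R^*$.
We realize the dual quantum group on the first leg of $R$.
That is, $C_0(\hat G)$ is the norm closure of the elements $(\id\otimes\omega)(R)$, and $\hat\Delta(y)=\Sigma R^*(1\otimes y)R\Sigma$, where $\Sigma$ is the flip.
This is the dual of~\cite{KV2} conjugated by the product of the two modular conjugations.
We have
\[
 R\in M(C_0(\hat G)\otimes C_0(G)),\qquad \cC(R,R)=L^\infty(\hat G)',\qquad L^\infty(G)\cap L^\infty(\hat G)=\C1.
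\]

The identity $U_{12}U_{13}R_{23}=R_{23}U_{12}$ says that $U$, as an operator on $H_U\otimes L^2$, is a unitary intertwiner
\[
 \phi_U\colon U\otimes R\to H_U\otimes R.
\]
Similarly $R\otimes U\cong R\otimes H_U$; see~\cite[Section 2]{DR} for both forms of Fell's absorption principle.
So the \emph{multiples of $R$}, meaning the representations unitarily equivalent to some $H\otimes R$, are stable under tensoring on either side.

For $\xi\in H_U$, put $\iota_\xi=\xi\otimes\id_R\colon R\to H_U\otimes R$ and $\theta_\xi=\phi_U^*\iota_\xi\colon R\to U\otimes R$.
Then, for $\eta\in H_U$ and $\zeta\in H_W$,
\begin{equation}\label{eq:theta}
 \theta_\eta^*\theta_\xi=(\eta^*\xi)\,\id_R,\qquad \theta_{\xi\otimes\zeta}=(\id_U\otimes\theta_\zeta)\theta_\xi.
\end{equation}

\subsection{Quantum group actions}

In the W$^*$-setting, $M(C_0(G)\otimes B)$ is to be read as $L^\infty(G)\vnotimes B$.
In both settings it is a subalgebra of $\cL_B(L^2)$.

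\begin{definition}\label{def:action}
An \emph{action} of $G$ on an algebra $B$ is an injective homomorphism $\alpha\colon B\to M(C_0(G)\otimes B)$ such that $(\id\otimes\alpha)\alpha=(\Delta\otimes\id)\alpha$ and the slices of $\alpha(B)$ generate $B$.
We then call $B$ a \emph{$G$-algebra}.
\end{definition}

In the C$^*$-setting, the generation condition is the one used by Roy and Woronowicz for weak actions~\cite{RW}.
It holds for every \emph{continuous} action, that is, whenever $\alpha(B)(C_0(G)\otimes1)$ spans a dense subspace of $C_0(G)\otimes B$.
If $G$ is regular, the converse is true.
Indeed, the closed span of the slices is then a C$^*$-algebra, and if it equals $B$ the action is continuous~\cite[Propositions 5.7 and 5.8]{BSV}.
Regularity passes to the dual, and it holds for locally compact groups, Kac algebras, and compact and discrete quantum groups.

We shall use the following part of Vaes's biduality theorem.

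\begin{theorem}[{\cite[Theorems 2.6 and 2.7]{V1}}]\label{thm:vaes}
Let $A$ be a von Neumann algebra and $\alpha\colon A\to L^\infty(G)\vnotimes A$ an injective normal unital $*$-homomorphism with $(\id\otimes\alpha)\alpha=(\Delta\otimes\id)\alpha$.
Then $\alpha(A)$ and $\cB(L^2)\otimes1$ generate $\cB(L^2)\vnotimes A$, and
\[
 \{x\in\cB(L^2)\vnotimes A\mid(\id\otimes\alpha)(x)=R_{12}x_{13}R_{12}^*\}=(\alpha(A)\cup\cC(R,R)\otimes1)''.
\]
\end{theorem}

The second assertion is the computation of the fixed points of the bidual action.
The first, together with~\eqref{eq:slice}, shows that the generation condition is automatic in the W$^*$-setting.

\begin{definition}
A \emph{Yetter--Drinfeld $G$-algebra} is an algebra $B$ with an action $\alpha$ of $G$ and an action $\beta$ of $\hat G$ such that
\begin{equation}\label{eq:YD}
 (\id\otimes\alpha)\beta(b)=R_{12}\,\beta^\natural(\alpha(b))\,R_{12}^*\qquad(b\in B).
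\end{equation}
\end{definition}

This is the condition of Nest and Voigt~\cite{NV}, written in our realization of $\hat G$.
For compact $G$ it is the one in~\cite{HY}, the component of $\beta(b)$ at an irreducible representation $(u_{ij})$ being $\sum_{i,j}m_{ij}\otimes(u_{ij}\rhd b)$.
Note that the coassociativity of $\beta$ can be written as
\begin{equation}\label{eq:beta}
 \beta^\natural(\beta(b))=R_{12}^*\,\beta(b)_{23}\,R_{12}.
\end{equation}

\section{Admissible bimodule categories}\label{sec:cat}

The following notion, taken from~\cite{HY}, makes sense without rigidity.

\begin{definition}
A \emph{centrally pointed cyclic bimodule category} consists of a $\cC$-bimodule category $\cM$ closed under direct summands, an object $m$, and natural unitaries $\sigma_U\colon U\rhd m\to m\lhd U$.
We require that
\[
 \sigma_{U\otimes V}=(\sigma_U\lhd\id_V)(\id_U\rhd\sigma_V),
\]
and that every object is a direct summand of some $m\lhd U$.
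In the W$^*$-setting both actions are normal in each variable.

A \emph{central functor} is a bimodule $*$-functor $F\colon\cM\to\cM'$ with a unitary $F_0\colon m'\to F(m)$ which, together with the structure unitaries of $F$, carries $\sigma'_U$ to $F(\sigma_U)$.
Two central functors are \emph{isomorphic} if there is a unitary transformation of bimodule functors between them that respects $F_0$.
\end{definition}

\subsection{Trivialized form}

Put $\cM[U,V]=\cM(m\lhd U,m\lhd V)$, and for $T$ in this space define
\[
 T\lhd W=T\lhd\id_W,\qquad W\rhd T=(\sigma_W\lhd\id_V)(\id_W\rhd T)(\sigma_W^*\lhd\id_U).
\]
These data have the following structure.

\begin{definition}\label{def:system}
A \emph{system} is a category with the same objects as $\cC$ and morphism spaces $\cM[U,V]$, together with a $*$-functor from $\cC$ that is the identity on objects, and $*$-functors
\[
 \cM[U,V]\to\cM[U\otimes W,V\otimes W],\ T\mapsto T\lhd W,\qquad \cM[U,V]\to\cM[W\otimes U,W\otimes V],\ T\mapsto W\rhd T.
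\]
We suppress the functor from $\cC$ in the notation.
The two operations are required to extend tensoring by $\id_W$ in $\cC$, to be unital and associative in $W$, to commute with each other, and to satisfy
\[
 (\id_V\otimes t)(T\lhd W)=(T\lhd W')(\id_U\otimes t),\qquad (t\otimes\id_V)(W\rhd T)=(W'\rhd T)(t\otimes\id_U)
\]
for $t\in\cC(W,W')$.
A \emph{right system} has only the first operation.
A \emph{morphism} of (right) systems is a $*$-functor that is the identity on objects and on $\cC$ and commutes with the operations.
\end{definition}

The next statement is the trivialization procedure of~\cite[Section 3.1]{HY}.

\begin{proposition}\label{prop:triv}
Centrally pointed cyclic bimodule categories, with isomorphism classes of central functors, form a category equivalent to that of systems.
The same holds for pointed cyclic right module categories and right systems.
\end{proposition}

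\begin{proof}
The idempotent completion of a system is a bimodule category, with $(U,p)\lhd W=(U\otimes W,p\lhd W)$ and $W\rhd(U,p)=(W\otimes U,W\rhd p)$.
It is centrally pointed by $m=1$ and $\sigma=\id$, and morphisms of systems extend to central functors.
If the system comes from $\cM$, then $U\mapsto m\lhd U$, with left module structure $\sigma_W\lhd\id_U$, extends by cyclicity to a central equivalence with $\cM$.

Given a central functor $F$ with structure unitaries $F_2$ and ${}_2F$, put $u_U=F_2(F_0\lhd\id_U)\colon m'\lhd U\to F(m\lhd U)$.
The axioms give
\[
 F_2(u_U\lhd\id_W)=u_{U\otimes W},\qquad {}_2F(\id_W\rhd u_U)=F(\sigma_W^*\lhd\id_U)\,u_{W\otimes U}\,(\sigma'_W\lhd\id_U).
\]
Hence $T\mapsto u_V^*F(T)u_U$ is a morphism of systems.
An isomorphism $F\to F'$ must have the component $u'_Uu_U^*$ at $m\lhd U$.
These unitaries are natural exactly when $F$ and $F'$ induce the same morphism of systems.
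In that case they extend to direct summands, and the displayed formulas show that they respect the bimodule structures.
For right module categories, omit the left action.
\end{proof}

From now on we pass freely between categories and systems.

\subsection{Descent and continuity}

For $T\in\cM[U,V]$, $\xi\in H_U$, and $\eta\in H_V$, define
\begin{equation}\label{eq:coeff}
 \tilde T=\phi_V(T\lhd R)\phi_U^*,\qquad c_{\eta,\xi}(T)=\iota_\eta^*\tilde T\iota_\xi=\theta_\eta^*(T\lhd R)\theta_\xi\in\cM[R,R].
\end{equation}
We call the $c_{\eta,\xi}(T)$ the \emph{coefficients} of $T$.
Put $\norm{T}_\xi=\norm{\tilde T\iota_\xi}$.
The seminorms $\norm{T}_\xi$ and $\norm{T^*}_\eta$ define the \emph{strict topology} on $\cM[U,V]$.

\begin{definition}\label{def:adm}
In the W$^*$-setting, $\cM$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(D)] The map $T\mapsto T\lhd R$ is a bijection from $\cM[U,V]$ onto the set of $S\in\cM[U\otimes R,V\otimes R]$ such that
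\begin{equation}\label{eq:descent}
 (\id_V\otimes t)(S\lhd R)=(S\lhd R)(\id_U\otimes t)\qquad(t\in\cC(R\otimes R,R\otimes R)).
\end{equation}
\item[(F)] The functor $T\mapsto R\rhd T$ is faithful.
\end{itemize}
In the C$^*$-setting, $\cM$ is \emph{admissible} if it satisfies (D), (F), and the following.
\begin{itemize}
\item[(C1)] For $T\in\cM[U,V]$, $\xi\in H_U$, and an orthonormal basis $(e_i)_i$ of $H_V$, the Parseval identity $\sum_ic_{e_i,\xi}(T)^*c_{e_i,\xi}(T)=c_{\xi,\xi}(T^*T)$ holds in norm.
\item[(C2)] The strict topology is Hausdorff, and the unit ball of each $\cM[U,V]$ is complete.
\item[(C3)] The linear $*$-subcategory generated by $\cC$ and the morphisms $R\rhd T$ is strictly dense in $\cM[R,R]$.
\end{itemize}
A right system is \emph{admissible} if it satisfies (D) and, in the C$^*$-setting, (C1) and (C2).
\end{definition}

Every $S=T\lhd R$ satisfies~\eqref{eq:descent} by naturality, so (D) says that this obvious obstruction to descending $S$ is the only one.

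\section{Duality over locally compact quantum groups}\label{sec:duality}

\begin{definition}
Let $\YD(G)$ be the category of Yetter--Drinfeld $G$-algebras and homomorphisms equivariant for both actions.
Let $\aCB(\Rep(G))$ be the category of admissible centrally pointed cyclic bimodule categories and isomorphism classes of central functors.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be any locally compact quantum group.
In both the C$^*$-setting and the W$^*$-setting, the construction $B\mapsto\cD_B$ below is an equivalence
\[
 \YD(G)\simeq\aCB(\Rep(G)).
\]
If the actions of $\hat G$ and the left module structures are omitted, it is an equivalence between $G$-algebras and admissible pointed cyclic right $\Rep(G)$-module categories.
\end{theorem}

We construct $\cD_B$ first, then the inverse construction, and finally compare the morphisms.

\subsection{From algebras to bimodule categories}

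For a $G$-algebra $B$, put
\begin{equation}\label{eq:DB}
 \cD_B[U,V]=\{T\in\cL_B(H_U,H_V)\mid(\id\otimes\alpha)(T)=V_{12}T_{13}U_{12}^*\}.
\end{equation}
With $t\mapsto t\otimes1$ and $T\lhd W=T_{13}$, this is a right system.
Its idempotent completion is the category of equivariant direct summands of the modules $H_U\otimes B$.
The definitions give
\begin{equation}\label{eq:DBcoeff}
 \tilde T=(\id\otimes\alpha)(T),\qquad c_{\eta,\xi}(T)=\alpha((\omega_{\eta,\xi}\otimes\id)(T)).
\end{equation}
Coassociativity means that $\alpha(B)\subset\cD_B[R,R]$.
In particular, \emph{the slices of morphisms of $\cD_B$ generate $B$}.

\begin{lemma}\label{lem:right}
The right system $\cD_B$ is admissible.
\end{lemma}

\begin{proof}
The map $T\mapsto T_{13}$ is injective.
Suppose $S$ satisfies~\eqref{eq:descent}, and let $y\in\cB(L^2)$ be obtained from $S$ by applying functionals to its first and last legs (normal ones in the W$^*$-setting).
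Then $y\otimes1$ commutes with
\[
 \cC(R\otimes R,R\otimes R)=R^*(\cB(L^2)\vnotimes L^\infty(\hat G)')R.
\]
Hence $R(y\otimes1)R^*=1\otimes z$ with $z\in L^\infty(\hat G)$.
The second leg of $R$ is in $L^\infty(G)$, so $z\in L^\infty(G)$ as well.
Thus $z$, and therefore $y$, is a scalar.
It follows that $S=T_{13}$ for some $T\in\cL_B(H_U,H_V)$.
The unitary $R$ cancels from the equivariance condition for $S$, leaving the one for $T$.
This proves (D).

In the C$^*$-setting,~\eqref{eq:DBcoeff} gives $\norm{T}_\xi=\norm{T(\xi\otimes1)}$, so the two strict topologies agree.
Condition (C1) is the Parseval identity for $T(\xi\otimes1)\in H_V\otimes B$.
Condition (C2) holds because~\eqref{eq:DB} is preserved by bounded strict limits.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $P\subset\cD_B[R,R]$ be the subalgebra generated by $\alpha(B)$ and $\cC(R,R)$.
In the W$^*$-setting, $P=\cD_B[R,R]$.
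In the C$^*$-setting, the unit ball of $P$ is strictly dense in that of $\cD_B[R,R]$.
\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{thm:vaes}.
For the second, let $\pi$ be the universal representation of $B$, and put $\rho=(\id\otimes\pi)\alpha$ and $A=\rho(B)''$.
Since $(\Delta\otimes\id)\rho=(\id\otimes\rho)\alpha$, the map $\Delta\otimes\id$ restricts to an action on the von Neumann algebra $A$, and $\rho$ is equivariant.
For $x\in\cD_B[R,R]$ we therefore have $(\id\otimes\rho)(x)\in\cD_A[R,R]$, and this algebra equals $(\id\otimes\rho)(P)''$ by the first claim.
On the other hand,
\[
 (\id\otimes\rho)(y)=R_{12}(\id\otimes\pi)(y)_{13}R_{12}^*\qquad(y\in\cD_B[R,R]).
\]
Consequently $(\id\otimes\pi)(x)\in(\id\otimes\pi)(P)''$.
In other words, $x$ is in the weak$^*$ closure of $P$ in $(\cK(L^2)\otimes B)^{**}$.

If $\norm{x}\le1$, Kaplansky's theorem gives a net $(y_i)_i$ in the unit ball of $P$ converging weak$^*$ to $x$.
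For $k\in\cK(L^2)\otimes B$ we have $y_ik\to xk$ and $ky_i\to kx$ weakly in $\cK(L^2)\otimes B$.
By the Hahn--Banach theorem, convex combinations give norm approximation for any finite set of such $k$.
\end{proof}

As in~\cite{HY}, the left action on $\cD_B$ comes from left $B$-module structures on $H_U\otimes B$.
Call a family of homomorphisms $\pi_U\colon B\to\cL_B(H_U)$, indexed by $U\in\cC$, \emph{multiplicative} if
\[
 \pi_1=\id,\qquad\pi_{U\otimes V}=\pi_U^\natural\pi_V,\qquad(t\otimes1)\pi_U(b)=\pi_V(b)(t\otimes1)\quad(t\in\cC(U,V)).
\]
Call it \emph{covariant} if
\begin{equation}\label{eq:cov}
 (\id\otimes\alpha)\pi_U(b)=U_{12}\,\pi_U^\natural(\alpha(b))\,U_{12}^*.
\end{equation}
The existence statement below is a form of the lifting of reduced coactions to the universal level, due to Fischer~\cite{Fis} for continuous actions and to De Commer and Krajczok~\cite{DK} for von Neumann algebras; compare also~\cite{DR}.
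We give a proof that covers Definition~\ref{def:action}.

\begin{proposition}\label{prop:lift}
For each action $\beta$ of $\hat G$ on $B$ there is a unique multiplicative family with $\pi_R=\beta$.
Every $\hat G$-equivariant homomorphism intertwines these families.
If $(B,\alpha,\beta)$ is a Yetter--Drinfeld algebra, the family is covariant.
\end{proposition}

\begin{proof}
Naturality with respect to the maps $1\to H$ forces $\pi_H(b)=1\otimes b$ for trivial $H$, hence $\pi_{H\otimes R}(b)=1\otimes\beta(b)$.
Use this formula and a unitary equivalence to define $\pi_X$ for every multiple $X$ of $R$.
Since $\beta(B)$ commutes with $\cC(R,R)$, the result is independent of choices and natural among such $X$.
The identity $\pi_{X\otimes Y}=\pi_X^\natural\pi_Y$ for multiples of $R$ reduces to the case $X=Y=R$, where it is~\eqref{eq:beta}.

Let $U$ be arbitrary.
For a generator $b=(\omega\otimes\id)\beta(a)$ of $B$, put $x=(\id\otimes\omega\otimes\id)\pi_{U\otimes R}(a)$.
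If $X$ is a multiple of $R$, slicing the identity
\[
 \pi_X^\natural\pi_{U\otimes R}(a)=\pi_{X\otimes U\otimes R}(a)=\pi_{X\otimes U}^\natural\beta(a)
\]
gives $\pi_X^\natural(x)=\pi_{X\otimes U}(b)$.
Taking $X=R$, we see that $\pi_{R\otimes U}(B)$ lies in the range of the injective homomorphism $\beta^\natural$.
Thus there is a unique homomorphism $\pi_U$ with
\begin{equation}\label{eq:lift}
 \beta^\natural\pi_U=\pi_{R\otimes U}.
\end{equation}
It satisfies $\pi_U(b)=x$, hence $\pi_X^\natural\pi_U=\pi_{X\otimes U}$ for every multiple $X$ of $R$.
It agrees with the earlier definition if $U$ is a multiple of $R$.

Uniqueness of the family, naturality, $\pi_1=\id$, and compatibility with equivariant homomorphisms all follow from~\eqref{eq:lift} and the injectivity of $\beta^\natural$.
So does multiplicativity, because
\[
 \beta^\natural\pi_U^\natural\pi_V=\pi_{R\otimes U}^\natural\pi_V=\pi_{R\otimes U\otimes V}=\beta^\natural\pi_{U\otimes V}.
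\]

Now assume~\eqref{eq:YD}.
Then~\eqref{eq:cov} holds for multiples of $R$.
Applying it to $U\otimes R$ and using~\eqref{eq:YD} once more, we get
\[
 (\id\otimes\id\otimes\alpha)\pi_{U\otimes R}(a)
 =U_{13}R_{23}\,\pi_U^\natural\beta^\natural(\alpha(a))\,R_{23}^*U_{13}^*
 =U_{13}\,\pi_U^\natural((\id\otimes\alpha)\beta(a))\,U_{13}^*.
\]
Applying $\omega$ to the second leg yields~\eqref{eq:cov} for the generator $b$.
Both sides of~\eqref{eq:cov} are homomorphisms in $b$, so it holds on all of $B$.
\end{proof}

\begin{proposition}\label{prop:left}
Let $(\pi_U)_U$ be a covariant multiplicative family on a $G$-algebra $B$.
Then $W\rhd T=\pi_W^\natural(T)$ makes $\cD_B$ a system.
It satisfies \textup{(F)} if and only if $\pi_R$ is injective.
In the C$^*$-setting, it satisfies \textup{(C3)} if and only if the slices of $\pi_R(B)$ generate $B$.
\end{proposition}

\begin{proof}
For $T\in\cD_B[U,V]$, covariance gives
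\[
 (\id\otimes\id\otimes\alpha)\pi_W^\natural(T)=W_{13}\,\pi_W^\natural((\id\otimes\alpha)(T))\,W_{13}^*=W_{13}V_{23}\,\pi_W^\natural(T)_{124}\,U_{23}^*W_{13}^*.
\]
So $W\rhd T\in\cD_B[W\otimes U,W\otimes V]$.
The axioms of a system follow from multiplicativity.

If $\pi_R$ is injective, so is $\pi_R^\natural$.
Conversely, $\pi_R(b)=0$ implies $R\rhd\alpha(b)=0$ by~\eqref{eq:cov}, and then (F) gives $b=0$.

Let $B_1$ be generated by the slices of $\pi_R(B)$, and $B_2\subset B_1$ by the slices of the morphisms $R\rhd T$.
If $b$ is a slice of a morphism, then $\pi_R(b)\in\cL_{B_2}(L^2)$ by~\eqref{eq:slice}.
Such $b$ generate $B$, so $B_1=B_2$.

Let $\cN$ be the subcategory in (C3).
By~\eqref{eq:slice}, all its morphisms have their slices in $B_1$.
If (C3) holds, the same is true of the elements of $\alpha(B)$, and hence $B_1=B$.
Conversely, $\cN$ contains the coefficients of $R\rhd T$, because $(R\rhd T)\lhd R=R\rhd(T\lhd R)$.
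By~\eqref{eq:DBcoeff}, the norm closure of $\cN[R,R]$ contains $\alpha(B_2)$.
If $B_1=B$, then (C3) follows from Lemma~\ref{lem:dense}.
\end{proof}

Thus a Yetter--Drinfeld algebra $B$ defines an admissible system $\cD_B$.
A morphism $f$ in $\YD(G)$ defines the morphism of systems $\id\otimes f$.

\subsection{From bimodule categories to algebras}

Let $\cM$ be an admissible right system.
Define $B=B_\cM$ to be the subalgebra of $\cM[R,R]$ generated by all coefficients.

\begin{lemma}\label{lem:Phi}
There is a faithful $*$-functor $\Phi\colon\cM[U,V]\to\cL_B(H_U,H_V)$ such that
\[
 (\omega_{\eta,\xi}\otimes\id)\Phi(T)=c_{\eta,\xi}(T).
\]
It satisfies $\Phi(t)=t\otimes1$ for $t$ in $\cC$, and $\Phi(T\lhd W)=\Phi(T)_{13}$.
The range of $\Phi$ is closed under bounded strict limits in the C$^*$-setting, and is $\sigma$-weakly closed in the W$^*$-setting.
\end{lemma}

\begin{proof}
In the C$^*$-setting, $\xi\otimes b\mapsto\iota_\xi b$ preserves inner products, and identifies $H\otimes B$ with a closed subspace of $\cM[R,H\otimes R]$.
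For a finite set $I$ of basis indices,
\begin{equation}\label{eq:parseval}
 \Bigl\lVert\tilde T\iota_\xi-\sum_{i\in I}\iota_{e_i}c_{e_i,\xi}(T)\Bigr\rVert^2=\Bigl\lVert c_{\xi,\xi}(T^*T)-\sum_{i\in I}c_{e_i,\xi}(T)^*c_{e_i,\xi}(T)\Bigr\rVert.
\end{equation}
By (C1), composition with $\tilde T$ therefore maps $H_U\otimes B$ into $H_V\otimes B$.
Let $\Phi(T)$ be this map.
Its adjoint is $\Phi(T^*)$, and $\Phi$ is a $*$-functor.
Since $\norm{\Phi(T)(\xi\otimes1)}=\norm{T}_\xi$, condition (C2) shows that $\Phi$ is faithful, hence isometric, and gives the claim about its range.

In the W$^*$-setting, normality gives $\sum_i\iota_{e_i}\iota_{e_i}^*=\id$ in $\cM$.
Thus
\[
 \cM[H\otimes R,H'\otimes R]\cong\cB(H,H')\vnotimes\cM[R,R],
\]
and we put $\Phi(T)=\tilde T$, using~\eqref{eq:slice}.
This functor is normal, and faithful by (D), so its range is $\sigma$-weakly closed.

In both settings, $\tilde t=t\otimes\id_R$ gives $\Phi(t)=t\otimes1$.
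Finally,~\eqref{eq:theta} and the naturality of $T\lhd W$ in $W$ give
\[
 c_{\eta\otimes\zeta',\xi\otimes\zeta}(T\lhd W)=\theta_\eta^*(\id_V\otimes\theta_{\zeta'}^*\theta_\zeta)(T\lhd R)\theta_\xi=(\zeta'^*\zeta)\,c_{\eta,\xi}(T),
\]
which is the remaining identity.
\end{proof}

Since $B\subset\cM[R,R]$, we can restrict $\Phi$ to an injective homomorphism $\alpha\colon B\to\cL_B(L^2)$.

\begin{proposition}\label{prop:reconstruct}
The map $\alpha$ is an action of $G$, and $\Phi\colon\cM\to\cD_B$ is an isomorphism of right systems.
\end{proposition}

\begin{proof}
Applying $\Phi$ to~\eqref{eq:coeff} gives
\begin{equation}\label{eq:alpha}
 \alpha(c_{\eta,\xi}(T))=(\omega_{\eta,\xi}\otimes\id\otimes\id)(V_{12}\Phi(T)_{13}U_{12}^*).
\end{equation}
The right hand side is in $M(C_0(G)\otimes B)$, so this algebra contains $\alpha(B)$.
Formula~\eqref{eq:alpha} also says that $\Phi(T)$ satisfies the condition in~\eqref{eq:DB}.
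For $T=b\in B$, that condition is the coassociativity of $\alpha$.

Next, for normal functionals $\nu$ and $\omega$, we have
\[
 (\omega\otimes\id)\alpha((\nu\otimes\id)\Phi(T))=(\nu'\otimes\id)\Phi(T),\qquad\nu'(x)=(\nu\otimes\omega)(V(x\otimes1)U^*).
\]
No nonzero $x$ is annihilated by all these $\nu'$, so they span a norm dense subspace of $\cB(H_U,H_V)_*$.
Hence every coefficient is in the closed span of the slices of $\alpha(B)$, and $\alpha$ is an action.

It remains to show that $\Phi$ is full.
The image of $\cM[R,R]$ contains $\alpha(B)$ and $\cC(R,R)$.
By Lemmas~\ref{lem:dense} and~\ref{lem:Phi}, it is all of $\cD_B[R,R]$.
Now take $x\in\cD_B[H\otimes R,H'\otimes R]$.
Its compressions by finite rank projections of $H$ and $H'$ are finite matrices over $\cD_B[R,R]$, so they are in the image.
They form a bounded net converging to $x$ strictly, or $\sigma$-weakly, so $x$ is in the image too.
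Thus $\Phi$ is full on multiples of $R$.

For arbitrary $x\in\cD_B[U,V]$, we can therefore write $x\lhd R=\Phi(S)$.
Since $\Phi$ is faithful, $S$ satisfies~\eqref{eq:descent}.
By (D) we have $S=T\lhd R$ for some $T$.
Then $\Phi(T)_{13}=x_{13}$, that is, $\Phi(T)=x$.
\end{proof}

We now bring in the left action.

\begin{proposition}\label{prop:family}
Let $B$ be a $G$-algebra.
Every left operation that makes $\cD_B$ a system has the form $W\rhd T=\pi_W^\natural(T)$ for a covariant multiplicative family $(\pi_W)_W$.
\end{proposition}

\begin{proof}
Consider the homomorphism
\[
 \kappa_W\colon B\to\cL_B(H_W\otimes L^2),\qquad\kappa_W(b)=\phi_W(W\rhd\alpha(b))\phi_W^*.
\]
Take a generator $b=(\omega_{\eta,\xi}\otimes\id)(T)$ with $T\in\cD_B[U,V]$.
Then $\alpha(b)=\theta_\eta^*(T\lhd R)\theta_\xi$.
Since the two operations commute,~\eqref{eq:theta} gives, for $\zeta,\zeta'\in H_W$,
\[
 \iota_{\zeta'}^*\kappa_W(b)\iota_\zeta=\theta_{\zeta'}^*(\id_W\otimes\theta_\eta^*)((W\rhd T)\lhd R)(\id_W\otimes\theta_\xi)\theta_\zeta=c_{\zeta'\otimes\eta,\zeta\otimes\xi}(W\rhd T).
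\]
By~\eqref{eq:DBcoeff}, this means that
\[
 \kappa_W(b)=(\id\otimes\alpha)\bigl((\id\otimes\omega_{\eta,\xi}\otimes\id)(W\rhd T)\bigr).
\]
Hence $\kappa_W=(\id\otimes\alpha)\pi_W$ for a unique homomorphism $\pi_W\colon B\to\cL_B(H_W)$, and the last formula reads $W\rhd T=\pi_W^\natural(T)$.
The definition of $\kappa_W$ now becomes~\eqref{eq:cov}.
Slicing the unit, associativity, and naturality axioms of the left operation shows that the family is multiplicative on the generators of $B$, hence on $B$.
\end{proof}

\begin{proposition}\label{prop:beta}
If the system in Proposition~\ref{prop:family} is admissible, then $\beta=\pi_R$ makes $B$ a Yetter--Drinfeld algebra, and the left operation is the one associated with $\beta$.
\end{proposition}

\begin{proof}
By (F) and Proposition~\ref{prop:left}, $\beta$ is injective.
Multiplicativity gives $\pi_{H\otimes R}(b)=1\otimes\beta(b)$ for trivial $H$.
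Naturality with respect to $\phi_R$ then gives~\eqref{eq:beta}.

In the W$^*$-setting, $\beta(B)$ commutes with $\cC(R,R)$, so it lies in $L^\infty(\hat G)\vnotimes B$, and $\beta$ is an action.
In the C$^*$-setting, the slices of $\beta(B)$ generate $B$ by (C3) and Proposition~\ref{prop:left}.
For such a generator,~\eqref{eq:beta} gives
\[
 \beta((\omega\otimes\id)\beta(a))=(\id\otimes\omega\otimes\id)(R_{12}^*\beta(a)_{23}R_{12}).
\]
This is in $M(C_0(\hat G)\otimes B)$, because $R_{12}$ and $\beta(a)_{23}$ are multipliers of $C_0(\hat G)\otimes\cK(L^2)\otimes B$.
So $\beta$ is again an action.

Condition~\eqref{eq:YD} is~\eqref{eq:cov} for $U=R$.
The last assertion follows from the uniqueness in Proposition~\ref{prop:lift}.
\end{proof}

\subsection{Functors and homomorphisms}

\begin{proposition}\label{prop:mor}
Let $B$ and $B'$ be $G$-algebras.
Every morphism of right systems $F\colon\cD_B\to\cD_{B'}$ equals $\id\otimes f$ for a unique $G$-equivariant homomorphism $f\colon B\to B'$.
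For Yetter--Drinfeld algebras, $F$ commutes with the left operations if and only if $f$ is $\hat G$-equivariant.
\end{proposition}

In the W$^*$-setting, the first assertion is a pointed counterpart of De Ro's theorem~\cite{DR}.

\begin{proof}
By~\eqref{eq:coeff} we have $F(c_{\eta,\xi}(T))=c_{\eta,\xi}(F(T))$.
The coefficients in $\cD_B$ generate $\alpha(B)$, so $F(\alpha(B))\subset\alpha'(B')$.
Define $f$ by $\alpha'f=F\alpha$.
Then~\eqref{eq:DBcoeff} gives $F(T)=(\id\otimes f)(T)$ for all $T$.
For $T=\alpha(b)$ this is the equivariance of $f$.
Uniqueness holds because slices of morphisms generate $B$.

If $F(R\rhd T)=R\rhd F(T)$ for all $T$, slicing gives $(\id\otimes f)\beta=\beta'f$ on generators, hence on $B$.
The converse is part of Proposition~\ref{prop:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:triv} we may work with systems.
The functor $B\mapsto\cD_B$ takes values in admissible systems by Lemma~\ref{lem:right} and Propositions~\ref{prop:lift} and~\ref{prop:left}.
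It is fully faithful by Proposition~\ref{prop:mor}.
Every admissible right system is isomorphic to some $\cD_B$ by Proposition~\ref{prop:reconstruct}.
For an admissible system, we transport the left operation along this isomorphism and apply Propositions~\ref{prop:family} and~\ref{prop:beta}.
\end{proof}

\section{Special cases and consequences}\label{sec:cons}

\subsection{Compact quantum groups}

Suppose that $G$ is compact, and let $\cC_f\subset\cC$ be the subcategory of finite dimensional representations.
Systems over $\cC_f$ are defined as in Definition~\ref{def:system}, and they describe the categories of~\cite{HY}.

\begin{proposition}\label{prop:compact}
In the C$^*$-setting, restriction is an equivalence from admissible systems over $\cC$ to arbitrary systems over $\cC_f$.
Consequently, Theorem~\ref{thm:main} for compact $G$ gives~\cite[Theorem 4.2]{HY}.
\end{proposition}

\begin{proof}
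First, (D), (F), and (C3) hold in every system over $\cC$.
Choose an isometry $\Omega\colon1\to R$.
Compressing $R\rhd T$ or $T\lhd R$ by $\Omega$ gives back $T$, which proves (F), (C3), and the injectivity in (D).
If $S$ satisfies~\eqref{eq:descent}, put $T=(\id_V\otimes\Omega^*)S(\id_U\otimes\Omega)$ and $w=(\Omega\otimes\id_R)(\id_R\otimes\Omega^*)$.
Omitting the legs $U$ and $V$, we get
\[
 T\lhd R=(\Omega^*\otimes\id)(S\lhd R)w(\id\otimes\Omega)=(\Omega^*\otimes\id)w(S\lhd R)(\id\otimes\Omega)=S.
\]

Now let $\cN$ be a system over $\cC_f$.
For $U,V\in\cC$, complete in norm the inductive limit of the spaces $\cN[U_0,V_0]$ over finite dimensional subrepresentations.
Let $\hat\cN$ be the multiplier category~\cite{AV} of the resulting nonunital C$^*$-category.
After decomposing $U$ and $V$ into finite dimensional representations, its morphisms are the bounded matrices over $\cN$ whose rows and columns converge in norm.
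The two operations extend entrywise, block diagonally in $W$, and make $\hat\cN$ a system restricting to $\cN$.

If $j\colon U_0\to U$ is a finite dimensional subrepresentation with orthonormal basis $(\xi_k)_k$, then
\[
 \norm{T}_{j\xi_k}\le\norm{Tj}=\norm{Tj\lhd R}\le\sum_l\norm{T}_{j\xi_l}.
\]
So the strict topology is Hausdorff and agrees on bounded sets with that of the multiplier category, which gives (C2).
Moreover, $Tj$ is a norm limit of morphisms factoring through finite dimensional subrepresentations of $V$.
Hence $\tilde T\iota_\xi$ is in the closed span of the spaces $\iota_\eta\hat\cN[R,R]$, first for $\xi$ in the range of such a $j$ and then for all $\xi$.
By~\eqref{eq:parseval} this gives (C1).

Conversely, an admissible system is some $\cD_B$ by Theorem~\ref{thm:main}, and $\cD_B$ consists of exactly these matrices over its restriction.
Morphisms of systems extend uniquely, entry by entry.
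Finally, the restriction of $\cD_B$ is the system constructed in~\cite{HY}.
\end{proof}

\subsection{Necessity of the conditions}

The conditions (D), (F), and (C3), which are automatic in the compact case, cannot be dropped in general.

\begin{example}\label{ex:D}
Let $G$ be any noncompact locally compact quantum group.
Let $z_U\in\cC(U,U)$ be the projection onto the closed span of the ranges of all morphisms $R\to U$.
Then $tz_U=z_Vt$ for $t\in\cC(U,V)$, and absorption gives $z_U\otimes\id_W\le z_{U\otimes W}$ and $\id_W\otimes z_U\le z_{W\otimes U}$.
Hence
\[
 \cM[U,V]=\{(s,t)\in\cC(U,V)^2\mid(s-t)(1-z_U)=0\}
\]
is a subsystem of $\cD_{\C^2}$, where $\C^2$ has the trivial actions.
It is strictly and $\sigma$-weakly closed, and agrees with $\cD_{\C^2}$ on multiples of $R$.
So it satisfies all the conditions other than (D).

An invariant unit vector $\xi$ for $R$ would give $1=(\omega_{\xi,\xi}\otimes\id)(R)\in C_0(G)$.
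Thus $z_1=0$ and $\cM[1,1]=\C$.
The morphism $(\id_R,0)$ satisfies~\eqref{eq:descent} but does not descend, so $\cM$ does not come from any algebra.
\end{example}

\begin{example}
Let $G$ be a nonamenable discrete group, acting by conjugation on the full group C$^*$-algebra $B=C^*(G)$.
Then $\pi_U(u_g)=U_g\otimes u_g$ is a covariant multiplicative family.
The slices of $\pi_R(B)$ generate $B$, but $\pi_R$ factors through the reduced group C$^*$-algebra.
By Proposition~\ref{prop:left}, only (F) fails.
\end{example}

\begin{example}
Let $G=\mathbb Z$ act trivially on the C$^*$-algebra $B$ of right continuous functions on the circle that have left limits.
A representation $U$ is given by a unitary $u$, and we put $\pi_U(b)(z)=b(zu)$.
By dominated convergence, $z\mapsto b(zu)\xi$ is right continuous with left limits, so it belongs to $H_U\otimes B$.
We obtain a covariant multiplicative family with $\pi_R$ injective.
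The slices of $\pi_R(B)$ are convolutions with integrable functions, hence continuous.
So only (C3) fails.
\end{example}

\subsection{Braided commutativity}

Call a Yetter--Drinfeld algebra \emph{braided-commutative} if $\alpha(B)$ and $\beta(B)$ commute in $\cL_B(L^2)$.
The following extends the duality of~\cite{NY}.

\begin{corollary}\label{cor:brc}
A Yetter--Drinfeld algebra $B$ is braided-commutative if and only if
\begin{equation}\label{eq:interchange}
 (S\lhd V')(U\rhd T)=(V\rhd T)(S\lhd U')\qquad(S\in\cD_B[U,V],\ T\in\cD_B[U',V']).
\end{equation}
Hence these algebras correspond to the admissible systems whose two operations come from a tensor product extending that of $\Rep(G)$.
\end{corollary}

\begin{proof}
Slicing the legs of $T$ shows that~\eqref{eq:interchange} is equivalent to
\[
 S\pi_U(b)=\pi_V(b)S\qquad(S\in\cD_B[U,V],\ b\in B).
\]
Taking $S=\alpha(a)$ gives braided commutativity.

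Conversely, if $\beta(B)$ commutes with $\alpha(B)$, then it commutes with $\cD_B[R,R]$ by Lemma~\ref{lem:dense}.
So the displayed relation holds when $U$ and $V$ are multiples of $R$.
For general $S$, applying it to $S\lhd R$ gives $S_{13}\pi_U^\natural(\beta(a))=\pi_V^\natural(\beta(a))S_{13}$.
Slicing the second leg proves the relation on generators of $B$, hence on $B$.

The last assertion follows by defining $S\otimes T$ as the common value in~\eqref{eq:interchange}.
\end{proof}

\subsection{Nonunital algebras and monoidal invariance}

\begin{corollary}
Let $G$ be regular.
The category of possibly nonunital C$^*$-algebras with continuous Yetter--Drinfeld structure, and arbitrary equivariant $*$-homomorphisms, is equivalent to the category of objects of $\aCB(\Rep(G))$ equipped with a morphism to $(\Rep(G),1)$.
\end{corollary}

\begin{proof}
Unitization turns such an algebra into an object of $\YD(G)$ with an equivariant character.
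Conversely, if $B\in\YD(G)$ has an equivariant character with kernel $I$, both actions are continuous by regularity.
The invariant decomposition $B=I\oplus\C1$ shows that they restrict to continuous actions on $I$.
Since $\cD_\C=\Rep(G)$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
In the W$^*$-setting, a unitary monoidal equivalence $E\colon\Rep(G)\to\Rep(G')$ induces an equivalence $\YD(G)\simeq\YD(G')$ that preserves braided commutativity.
\end{corollary}

\begin{proof}
The functor $E$ is automatically normal, so it transports bimodule W$^*$-categories and preserves multiples.
By Theorem~\ref{thm:main} and Corollary~\ref{cor:brc}, we only need to see that it preserves admissibility.
By absorption on the two sides, $E(R)\otimes R'$ is a nonzero multiple of both $E(R)$ and $R'$.
So it suffices to show that (D) and (F), stated for a representation $X$ in place of $R$, are unchanged when $X$ is replaced by $X\otimes H$ with $H\ne0$ trivial.

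By normality, tensoring with $H$ on either side is an amplification, and
\[
 \cM[U\otimes X\otimes H,V\otimes X\otimes H]=\cM[U\otimes X,V\otimes X]\vnotimes\cB(H).
\]
This settles (F) and the injectivity in (D).
Assume that this injectivity holds.
If $S$ satisfies~\eqref{eq:descent} for $X\otimes H$, then taking $t$ in the first copy of $\cB(H)$ shows that $S=S_0\otimes1$.
The endomorphism algebra of $(X\otimes H)^{\otimes2}$ is that of $X\otimes X$ tensored with $\cB(H\otimes H)$.
Hence $S_0\otimes1$ satisfies~\eqref{eq:descent} for $X\otimes H$ exactly when $S_0$ satisfies it for $X$, and the two descent conditions are equivalent.
\end{proof}

\begin{thebibliography}{AKK23}

\bibitem[AV20]{AV} J. Antoun and C. Voigt, \emph{On bicolimits of C$^*$-categories}, arXiv:2006.06232.

\bibitem[AKK23]{AKK} Y. Arano, K. Kitamura, and Y. Kubota, \emph{Tensor category equivariant KK-theory}, arXiv:2305.07255.

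\bibitem[BSV03]{BSV} S. Baaj, G. Skandalis, and S. Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem[DK24]{DK} K. De Commer and J. Krajczok, \emph{Braided tensor product of von Neumann algebras}, preprint, 2024.

\bibitem[DY13]{DY} K. De Commer and M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory}, Theory Appl. Categ. \textbf{28} (2013), 1099--1138.

\bibitem[DR25]{DR} J. De Ro, \emph{Equivariant Eilenberg--Watts theorems for locally compact quantum groups}, arXiv:2510.06206.

\bibitem[Fis03]{Fis} R. Fischer, \emph{Volle verschr\"ankte Produkte f\"ur Quantengruppen und \"aquivariante KK-Theorie}, Ph.D. thesis, M\"unster, 2003.

\bibitem[GLR85]{GLR} P. Ghez, R. Lima, and J. E. Roberts, \emph{W$^*$-categories}, Pacific J. Math. \textbf{120} (1985), 79--109.

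\bibitem[Hat25]{Hat} L. Hataishi, \emph{Monadic reconstruction of unitary Drinfeld centers and factorization homology}, arXiv:2512.08848.

\bibitem[HY22]{HY2} L. Hataishi and M. Yamashita, \emph{Injectivity for algebras and categories with quantum symmetry}, arXiv:2205.06663.

\bibitem[HY25]{HY} L. Hataishi and M. Yamashita, \emph{Categorical duality for Yetter--Drinfeld C$^*$-algebras. Beyond the braided-commutative case}, arXiv:2504.21162.

\bibitem[JP17]{JP} C. Jones and D. Penneys, \emph{Operator algebras in rigid C$^*$-tensor categories}, Comm. Math. Phys. \textbf{355} (2017), 1121--1188.

\bibitem[KV00]{KV1} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem[KV03]{KV2} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

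\bibitem[Nes14]{Nes} S. Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. \textbf{7} (2014), 413--437.

\bibitem[NY14]{NY} S. Neshveyev and M. Yamashita, \emph{Categorical duality for Yetter--Drinfeld algebras}, Doc. Math. \textbf{19} (2014), 1105--1139.

\bibitem[NV10]{NV} R. Nest and C. Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. \textbf{258} (2010), 1466--1503.

\bibitem[PR08]{PR} C. Pinzari and J. E. Roberts, \emph{A duality theorem for ergodic actions of compact quantum groups on C$^*$-algebras}, Comm. Math. Phys. \textbf{277} (2008), 385--421.

\bibitem[RW16]{RW} S. Roy and S. L. Woronowicz, \emph{Landstad--Vaes theory for locally compact quantum groups}, arXiv:1606.03728.

\bibitem[She26]{She} E. Sherman, \emph{Ostrik's theorem for operator algebras in a unitary tensor category}, arXiv:2611.13424.

\bibitem[Vae01]{V1} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

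\bibitem[Vae05]{V2} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem[Wor88]{Wor} S. L. Woronowicz, \emph{Tannaka--Kre\u{\i}n duality for compact matrix pseudogroups. Twisted $\mathrm{SU}(N)$ groups}, Invent. Math. \textbf{93} (1988), 35--76.

\end{thebibliography}
\end{document}
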